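\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\asinh}{asinh}
\newcommand{\dH}{d_{\mathbb{H}^2}}
\newcommand{\ang}{\Delta_\varphi}
\newcommand{\Proton}{\textsc{Proton}}

\title{Tree-Covers of Strongly Hyperbolic Unit Disk Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Strongly hyperbolic unit disk graphs model networks with a
  hierarchical structure. Bläsius, Friedrich, Katzmann, and Stephan
  proved that a simple algorithm covers such a graph by trees of small
  stretch so that each vertex lies in few of them. This leads to
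  greedy routing with stretch $3$ and polylogarithmic storage per
  vertex on hyperbolic random graphs.

  We give a short, self-contained proof of their theorem, with smaller
  constants. It rests on one observation: in each phase of the
  algorithm, the angles between a vertex and the roots of its trees
  grow geometrically on either side of the vertex.
\end{abstract}

\section{Introduction}

Problems that are hard on general graphs often become easier when the
edges come from a geometry. For networks organized around hubs, a
suitable geometry is the hyperbolic plane $\mathbb{H}^2$. A finite
graph is a \emph{hyperbolic unit disk graph} if its vertices can be
placed in $\mathbb{H}^2$ so that two of them are adjacent precisely
when their distance is at most some threshold $R > 0$. It is a
\emph{strongly hyperbolic unit disk graph with radius $R$} if,
moreover, all vertices are placed in one disk of that same radius $R$.

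Bläsius, Friedrich, Katzmann, and Stephan~\cite{bfks} introduced this
class and showed that it admits efficient routing. Their main theorem
concerns an algorithm called \Proton{}, which has parameters $a > 0$
and $b > 1$ and covers a graph by trees. The trees preserve each
distance up to a factor $1 + 2b/a$ or an additive error $2$. The
theorem states that, on a strongly hyperbolic unit disk graph of
diameter $D$, each vertex lies in at most
\begin{equation}
  \label{eq:original}
  \pi e \left( \frac{1+a}{b-1}\,(b^2 D - 1)\,R + 2\,(\log_b D + 2) \right)
\end{equation}
of the trees, provided that their roots are chosen from the center of
the disk outwards.

\paragraph*{Related Concepts.}

The best-known members of the class are hyperbolic random
graphs~\cite{kpkvb}, in which the vertex positions are random. More
recent work on hyperbolic disk graphs studies separators and
independent sets~\cite{bhkww}, as well as treewidth and product
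structure~\cite{bdhm}. We know of no proof of~\eqref{eq:original}
other than that of~\cite{bfks}.

We phrase our argument in terms of the \emph{weak reachability} of
Kierstead and Yang~\cite{ky}. Grohe, Kreutzer, and Siebertz~\cite{gks}
used this notion to bound the overlap of neighborhood covers of sparse
graphs. Our graphs may contain large cliques, so we bound only the
independent subsets of a weakly reachable set.

\paragraph*{Contribution.}

We reprove the theorem for the same algorithm and all parameter
values, with a bound that is smaller than~\eqref{eq:original}
(Theorem~\ref{thm:main}).

Our starting point is taken from~\cite{bfks}: the roots chosen in one
phase are pairwise non-adjacent, and no tree gets closer to the center
than its root. The proof in~\cite{bfks} turns these facts into a lower
and an upper bound on angles, and divides one by the other within each
of about $R/2$ radial bands. This requires two-sided estimates on the
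largest angle at which vertices of given radii are adjacent. The
estimates hold only in certain ranges, so the inner half of the disk
and the case $R < 1$ are handled separately, using clique covers.

The new step is to compare the two angles directly. Every edge in the
tree of a root spans a smaller angle than the gap between this root
and any earlier one (Lemma~\ref{lem:compare}). This forces geometric
growth of the angles of the roots (Lemma~\ref{lem:independent}). The
two-sided estimates, the bands, the clique covers, and the special
cases all become unnecessary, and a single line of hyperbolic
trigonometry remains. To keep the paper self-contained, we also
include condensed versions of the stretch and routing arguments
of~\cite{bfks} (Section~\ref{sec:scheme}).

\section{Strongly Hyperbolic Unit Disk Graphs}

Let $G$ be a strongly hyperbolic unit disk graph with radius $R > 0$.
We identify its vertices with their positions in the closed disk $D_R$
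of radius $R$ around a point $O$. A point $p$ has polar coordinates
$r(p) = \dH(O,p)$ and $\varphi(p)$, where the angle of $O$ is
arbitrary. The \emph{angular distance} $\ang(p,q) \in [0,\pi]$ is the
distance between $\varphi(p)$ and $\varphi(q)$ on the unit circle, so
it satisfies the triangle inequality. Our main proof uses two standard
facts about $\mathbb{H}^2$, namely the convexity of disks and the law
of cosines
\begin{equation}
  \label{eq:cosines}
  \cosh \dH(p,q) = \cosh r(p) \cosh r(q) - \sinh r(p) \sinh r(q) \cos \ang(p,q).
\end{equation}

\subsection{Adjacency}

An edge spans a smaller angle than a non-edge that lies further
inside. The convexity argument in the following proof is the one used
in~\cite{bfks} to show that neighborhoods grow towards the center.

\begin{lemma}
  \label{lem:compare}
  Let $p$ and $q$ be distinct non-adjacent vertices of $G$.
  \begin{enumerate}
  \item[(i)] If $x, y \in D_R$ are points with $\dH(x,y) \le R$,
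    $r(x) \ge r(p)$, and $r(y) \ge r(q)$, then
    $\ang(x,y) < \ang(p,q)$.
  \item[(ii)] We have $\ang(p,q) > e^{-R/2}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) The disk of radius $R$ around $y$ is convex and contains both
  $x$ and $O$. We can therefore move $x$ straight towards $O$ until
  $r(x) = r(p)$, keeping $\dH(x,y) \le R$. In the same way, we then
  move $y$ until $r(y) = r(q)$. The angles have not changed, the two
  pairs now have the same radii, and $\dH(x,y) \le R < \dH(p,q)$. The
  claim follows from~\eqref{eq:cosines}.

  (ii) Take points $x, y$ of radius $R$ at angular distance
  $\delta = e^{-R/2}$. Since $1 - \cos\delta \le \delta^2/2$,
  Equation~\eqref{eq:cosines} gives
  \[
    \cosh \dH(x,y) - 1 = (\cosh^2 R - 1)(1 - \cos\delta)
    \le (\cosh R - 1)\,\frac{\cosh R + 1}{2e^{R}} \le \cosh R - 1 .
  \]
  Thus $\dH(x,y) \le R$, and (i) applies.
\end{proof}

\subsection{Independent Sets}

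For a real number $L \ge 1$, we say that a vertex $q$
\emph{$L$-reaches} a vertex $v$ if there is a path from $q$ to $v$
with at most $L$ edges, all of whose vertices have radius at least
$r(q)$. We allow $q = v$. Up to ties, this is weak reachability with
respect to the order by radius.

\begin{lemma}
  \label{lem:independent}
  Let $v$ be a vertex of $G$ and let $S$ be an independent set of
  vertices that all $L$-reach $v$. Then $|S| \le 2RL + 10$.
\end{lemma}
\begin{proof}
  Rotate the disk so that $\varphi(v) = 0$. By symmetry, it suffices
  to show that at most $RL + 5$ vertices of $S$ have their angle in
  $[0,\pi]$. Let $\varphi_1 \le \dots \le \varphi_m$ be the angles of
  these vertices. We may assume $m \ge 5$.

  Consider the vertices with indices $j$ and $j+1$, and name them $p$
  and $q$ so that $r(p) \le r(q)$. On the path by which $q$ reaches
  $v$, all radii are at least $r(q)$. By Lemma~\ref{lem:compare}(i),
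  each of its edges spans an angle less than
  $\ang(p,q) = \varphi_{j+1} - \varphi_j$. Hence
  \[
    \varphi_j \le \ang(q,v) \le L\,(\varphi_{j+1} - \varphi_j).
  \]
  Rearranging and using Bernoulli's inequality $(1+1/L)^L \ge 2$, we
  get
  \[
    \varphi_{j+1} \ge (1 + 1/L)\,\varphi_j \ge 2^{1/L} \varphi_j
    \qquad \text{for all } j < m .
  \]
  By Lemma~\ref{lem:compare}(ii), the first four gaps each exceed
  $e^{-R/2}$, so $\varphi_5 > 4e^{-R/2} > \pi\,2^{-R}$. Therefore
  \[
    \pi \ge \varphi_m \ge 2^{(m-5)/L}\,\varphi_5 > \pi\, 2^{(m-5)/L - R},
  \]
  which means that $m < RL + 5$.
\end{proof}

\subsection{The Euclidean Case}

We briefly note that the other structural theorem of~\cite{bfks} also
has a short proof, based on the same shrinking of the representation.
It is not needed later.

\begin{proposition}
  All Euclidean unit disk graphs are hyperbolic unit disk graphs.
\end{proposition}
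\begin{proof}
  Take a Euclidean representation with threshold $R$. As the graph is
  finite, we can increase $R$ slightly, without changing the graph, so
  that no two vertices have distance exactly $R$. Scale all positions
  by a small $\varepsilon > 0$ and view them in the Poincaré disk. For
  vertices $p, q$ and $\varepsilon \to 0$,
  \[
    \frac{\dH(\varepsilon p, \varepsilon q)}{2\varepsilon}
    = \frac{1}{\varepsilon} \asinh
      \frac{\varepsilon \|p-q\|}{\sqrt{(1-\varepsilon^2\|p\|^2)(1-\varepsilon^2\|q\|^2)}}
    \longrightarrow \|p-q\| .
  \]
  So for small enough $\varepsilon$, the hyperbolic threshold
  $2\varepsilon R$ yields the same edges.
\end{proof}

\section{Routing}

Let $G$ be a connected graph with $n \ge 2$ vertices. These
assumptions are implicit in~\eqref{eq:original}, which involves the
logarithm of the diameter. We write $d_H$ for the shortest-path
distance in a graph $H$. A \emph{$(c,\ell,k)$-tree-cover} of $G$ is a
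collection of trees, each a subgraph of $G$, such that every vertex
lies in at most $k$ trees, and any two vertices $u,v$ lie in a common
tree $T$ with
\begin{equation}
  \label{eq:stretch}
  d_T(u,v) \le \max\{c \cdot d_G(u,v),\; d_G(u,v) + \ell\}.
\end{equation}
A routing scheme has \emph{stretch $c$ with additive bound $\ell$} if
its routes obey the same length bound.

\subsection{Background}

Tree-covers are a classical tool for routing with small
tables~\cite{ap,tz}. On general graphs, Thorup and Zwick~\cite{tz}
achieve stretch $3$ with $\tilde{\mathcal{O}}(\sqrt{n})$ bits per
vertex. The algorithm \Proton{} of~\cite{bfks} adapts a spanner
construction of Cohen~\cite{cohen}. Its stretch guarantee holds on
every graph, and the geometry is needed only to bound $k$.

\subsection{The Routing Scheme}
\label{sec:scheme}

Fix $a > 0$ and $b > 1$. \Proton{} runs in phases $i = 0, 1, \dots$.
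Phase $i$ starts with $H = G$ and repeats the following steps until
$H$ is empty.
\begin{enumerate}
\item Select a vertex $t$ of $H$ as the next \emph{root}.
\item Output a shortest-path tree of $H$ rooted at $t$ that spans the
  vertices $u$ with $d_H(t,u) \le (1+a)b^i$.
\item Delete from $H$ the vertices $u$ with $d_H(t,u) \le b^i$.
\end{enumerate}
The algorithm stops after the first phase in which one root deletes
all of $G$. This last phase outputs a single tree, which spans $G$.

\begin{lemma}
  \label{lem:stretch}
  However the roots are selected, any two vertices $u,v$ lie in an
  output tree $T$ that satisfies~\eqref{eq:stretch} with
  $c = 1 + 2b/a$ and $\ell = 2$.
\end{lemma}
\begin{proof}
  Let $P$ be a shortest $uv$-path and let $d$ be its length. Let $i$
  be the first phase with $d \le ab^i$, or the last phase if there is
  none. Consider the first root $t$ of phase $i$ that deletes a vertex
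  $w$ of $P$, together with its tree $T$ and the graph $H$ from which
  it is selected. Since $H$ still contains $P$,
  \[
    d_H(t,u) \le b^i + d_P(w,u)
    \qquad\text{and}\qquad
    d_H(t,v) \le b^i + d_P(w,v).
  \]
  The tree $T$ contains $u$ and $v$, because either $d \le ab^i$ and
  both distances are at most $(1+a)b^i$, or $T$ spans $G$. Adding the
  two inequalities gives $d_T(u,v) \le d + 2b^i$. If $i = 0$, this is
  $d + 2$. If $i > 0$, then $d > ab^{i-1}$, and so $2b^i < (2b/a)\,d$.
\end{proof}

To route along the trees, we use two published labeling schemes. The
vertices of a tree with at most $n$ vertices can be given labels of
$\mathcal{O}(\log^2 n)$ bits such that the labels of two distinct
vertices determine their distance~\cite{fgnw} and the first edge of
the path between them~\cite{tz}, both in constant time on a word RAM.
The edge is identified by a prescribed port number in $\{1,\dots,n\}$.
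The proof of Theorem~\ref{thm:main} does not depend on these schemes.

\begin{lemma}
  \label{lem:routing}
  A $(c,\ell,k)$-tree-cover $\mathcal{C}$ of $G$ yields a greedy
  routing scheme that delivers every message, has stretch $c$ with
  additive bound $\ell$, and needs $\mathcal{O}(k(\log^2 n + \log k))$
  bits per vertex and $\mathcal{O}(k)$ time per routing decision.
\end{lemma}
\begin{proof}
  Number the at most $kn$ trees. Each vertex stores a sorted list of
  the trees containing it, along with its labels in them. This list
  also serves as its address. Let $d_{\mathcal{C}}(s,t)$ be the
  minimum of $d_T(s,t)$ over the trees $T$ containing $s$ and $t$. To
  forward a message to $t$, a vertex $s \ne t$ merges the two lists,
  finds a tree attaining the minimum, and uses the first edge of the
  $st$-path in that tree. This takes time $\mathcal{O}(k)$ and
  decreases the $d_{\mathcal{C}}$-distance to $t$ by at least $1$. The
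  message thus arrives within $d_{\mathcal{C}}(s,t)$ steps, and the
  stretch follows from~\eqref{eq:stretch}.
\end{proof}

\subsection{Performance in the Hyperbolic Disk}

The \emph{radially increasing} strategy always selects a vertex of
minimum radius in $H$ as the next root, breaking ties arbitrarily.

\begin{theorem}
  \label{thm:main}
  Let $G$ be a connected strongly hyperbolic unit disk graph with
  radius $R > 0$ and diameter $D \ge 1$, given with its
  representation. For all $a > 0$ and $b > 1$, \Proton{} with the
  radially increasing strategy outputs a $(1 + 2b/a,\,2,\,k)$-tree-cover
  of $G$ with
  \[
    k \le 2\,\frac{1+a}{b-1}\,(bD - 1)\,R + 10 \log_b D + 11 .
  \]
\end{theorem}

Since $\pi e > 8$, this bound is term by term at
most~\eqref{eq:original}. Theorem~\ref{thm:main} therefore implies the
theorem of~\cite{bfks}.

\begin{proof}
  Lemma~\ref{lem:stretch} gives the stretch. To bound $k$, fix a
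  vertex $v$ and a phase $i$, and let $S$ be the set of roots of this
  phase whose trees contain $v$. The set $S$ is independent, since
  $b^i \ge 1$ and so every root deletes all its remaining neighbors.
  Every root in $S$ also $L$-reaches $v$ for $L = (1+a)b^i$, since its
  tree has depth at most $L$ and lies in a graph $H$ in which the root
  has minimum radius. By Lemma~\ref{lem:independent}, we have
  $|S| \le 2R(1+a)b^i + 10$.

  The algorithm stops at the latest in the first phase with
  $b^i \ge D$. Its last phase $I$ thus satisfies $b^I < bD$, and this
  phase contributes one tree. The number of trees containing $v$ is
  therefore at most
  \[
    1 + \sum_{i=0}^{I-1} \bigl( 2R(1+a)b^i + 10 \bigr)
    = 2R(1+a)\,\frac{b^I - 1}{b-1} + 10 I + 1 .
  \]
  The claim follows from $b^I < bD$ and $I < \log_b D + 1$.
\end{proof}

Finally, we recover the application to hyperbolic random graphs. For
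constants $\alpha, \nu > 0$, such a graph is obtained by setting
$R = 2\ln(n/\nu)$ and drawing $n$ independent points from $D_R$, with
uniform angles and radial density proportional to $\sinh(\alpha r)$.
Müller and Staps~\cite[Theorem~1]{ms} proved that if
$1/2 < \alpha < 1$, or if $\alpha = 1$ and $\nu$ is sufficiently
large, then asymptotically almost surely every component has diameter
$\mathcal{O}(\log n)$.

\begin{corollary}
  For these parameters, asymptotically almost surely, every component
  of a hyperbolic random graph has a greedy routing scheme with
  guaranteed delivery and stretch at most $3$ that needs
  $\mathcal{O}(\log^4 n)$ bits per vertex and $\mathcal{O}(\log^2 n)$
  time per routing decision.
\end{corollary}
\begin{proof}
  Each component is a strongly hyperbolic unit disk graph with radius
  $R = \mathcal{O}(\log n)$. Unless it is a single vertex,
  Theorem~\ref{thm:main} with $a = b = 2$ gives a
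  $(3, 2, \mathcal{O}(\log^2 n))$-tree-cover of it. Now apply
  Lemma~\ref{lem:routing} and note that $d + 2 \le 3d$ for $d \ge 1$.
\end{proof}

\end{document}
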